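# Communication over Quantum Channels with Parameter Estimation: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communication over a random-parameter quantum channel is revisited, in the setting where the encoder learns the parameters strictly causally and the decoder must estimate them. A short, self-contained proof of Pereg's capacity-distortion theorem is given. It uses no binning and no method of types, and it quotes no covering, packing, or gentle measurement lemma. The achievability claims are proved as originally stated. The converse claims are proved under two conventions that the original converse uses but the original statement omits: multi-letter inputs may adapt to past parameters, and the single-letter formula for measurement channels refers to product encoders. Counterexamples show that without these conventions, both equalities in the theorem are false. The same argument covers causal, non-causal, and absent side information.

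**Index Terms.** Quantum communication, Shannon theory, state estimation, rate-and-state channel, backward decoding.

## I. Introduction

The noise in a channel is often governed by a random parameter that the receiver wishes to learn. In the rate-and-state model [2], the receiver decodes a message and also reconstructs the parameter sequence within a prescribed distortion. Choudhuri *et al.* [3] found the optimal classical tradeoff when the encoder has strictly-causal channel side information (CSI).

Pereg [1] studied the quantum problem. The main result of that work [1, Theorem 3] is a regularized formula for the capacity-distortion region with strictly-causal CSI, together with a single-letter formula for measurement channels.

Here we give a simpler proof. The codewords are arranged in a table whose *row* fixes the channel input. Once a block is over, Alice knows its parameters, and she selects the *column* that gives Bob the best chance of success. Bob, who is told the column, searches it for the row. The table can have about $2^{nI(X,Z;B)}$ rows, and it needs about $2^{nI(Z;S|X)}$ columns. The next block carries the column index, so the message rate is the difference between the two exponents.

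The statement needs a correction, because **read literally, both equalities in [1, Theorem 3] are false**.

1. The printed multi-letter formula has inputs that do not depend on the parameters (see [1, Corollary 4]). The converse in [1, Appendix C] substitutes into it the code's own input, which depends on past parameters.
2. The definition of a code allows entanglement across channel uses. The converse takes the encoder to be a tensor product, and the single-letter part relies on this.

We prove the achievability claims without change, and the converse claims with these two conventions made explicit. We then show that neither convention can be removed.

Section II sets up the model and Section III credits earlier work. Section IV contains the results and the counterexamples, and Section V concludes. The proof of the main theorem occupies Appendices A–C.

## II. Definitions

### A. Notation, States, and Information Measures

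Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are to base 2. We write $H$ and $I$ for von Neumann entropy and mutual information, and $h$ for binary entropy. For a projector $P$, let $P^\perp=\mathbb 1-P$. The Hilbert–Schmidt norm is denoted by $\|\cdot\|$. The Pauli operators are $\mathsf X,\mathsf Z$, and $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Bold letters stand for sequences of length $n$, and a bold index on a state or a POVM indicates a tensor product.

### B. Quantum Channels with Random Parameters

A random-parameter channel $\mathcal N$ is a family of channels $\mathcal N^{(s)}_{A\to B}$, $s\in\mathcal S$. The parameters $S_1,S_2,\dots$ are i.i.d. with law $q$, and $k$ uses act as $\mathcal N^{(s^k)}=\bigotimes_i\mathcal N^{(s_i)}$. A *measurement channel* $\mathcal M$ is one whose output is a classical variable $Y$.

Fix a distortion function $d:\mathcal S\times\widehat{\mathcal S}\to[0,d_{\max}]$, and let $d^k(s^k,\hat s^k)=\frac1k\sum_i d(s_i,\hat s_i)$.

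### C. Coding

**Definition 1.** A *strategy* of length $k$ is a family of states $\theta^{s^k}$ on $A^k$ such that, for every $i$, the marginal on $A^i$ depends only on $s^{i-1}$. It is *non-adaptive* if it does not depend on $s^k$. It is a *product* strategy if $\theta^{s^k}=\bigotimes_i\theta_i^{s^{i-1}}$.

**Definition 2.** A $(2^{nR},n,\varepsilon,D)$ code has at least $2^{nR}$ messages, a strategy of length $n$ for each message, and a POVM $\{\Lambda^{\hat m,\hat s^n}\}$ on $B^n$. Each message must have error probability at most $\varepsilon$, and $\mathbb E\,d^n(S^n,\hat S^n)\le D$ must hold for a uniform message $M$. A pair $(R,D)$ with $R>0$ is achievable if such codes exist for every $\varepsilon>0$ and all large $n$.

This is the model of [1, Definition 3]. Let $\mathbb C_{\text{s-c}}(\mathcal N)$ be the closure of the set of achievable pairs, and define $\mathbb C^{\text{prod}}_{\text{s-c}}(\mathcal N)$ likewise for codes with product strategies. All regions and closures are taken within $R>0$. The closure is implicit in [1], where the direct part allows arbitrarily small slack in rate and distortion.

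## III. Related Work

### A. Existing Proofs

The direct part in [1] follows the block Markov scheme of [3]. It compresses the parameters, bins the compression index, and decodes the bin and then the index. The analysis uses classical and quantum types, the covering lemma, and two applications each of the quantum packing lemma and the gentle measurement lemma. Our direct part has one decoding step per block. It is derived from the law of large numbers, Jensen's inequality, and Pythagoras' theorem.

### B. Techniques

The individual techniques are known, and the simplification comes from combining them. Backward decoding appears in [5], and it was applied to strictly-causal CSI in [6]. Compression without binning is a feature of noisy network coding [7], which was used for channel states in [8].

Our choice of column is analyzed with likelihood weights and Jensen's inequality, following Yassaee *et al.* [9] (see also [10]). The row is found by sequential decoding [11], [12], and Lemma 4 and its proof are due to Sen [12]. Cheng [13] gives another short route to packing bounds. The auxiliary variables in our single-letter converse are those of [3], with the past outputs added.

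### C. Correcting Noise After the Fact

Our counterexamples adapt two ideas of Bennett *et al.* [14], developed for channels with back communication. A sender who keeps half of an entangled pair can later undo a unitary error on the other half, or learn the outcome of a measurement on it. Related gains arise from the sender's knowledge of the received state [15], from feedback in the rate-and-state model [4], and from pre-shared entanglement with causal CSI [16]. Our examples use neither feedback nor pre-shared entanglement.

Example 1 uses King's theorem [17]. For the qubit depolarizing channel $\Delta$ that applies each nontrivial Pauli error with probability $\gamma/3$, the Holevo information satisfies
$$\chi(\Delta^{\otimes k})=k\,[1-h(2\gamma/3)]\qquad\text{for all }k. \tag{1}$$

## IV. Main Results

### A. Strictly-Causal Side Information

A $k$-letter *ensemble* consists of a law $q^k(s^k)p(x)p(z|x,s^k)$, a strategy $\theta^{x,s^k}$ for each $x$, and POVMs $\{\Gamma^{\hat s^k}_{x,z}\}$ on $B^k$. The output is in the state $\mathcal N^{(S^k)}(\theta^{X,S^k})$, and $\hat S^k$ is the outcome of measuring it with $\Gamma_{X,Z}$. Let $\mathcal R^{(k)}(\mathcal N)$ be the set of pairs $(R,D)$ such that some ensemble satisfies
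$$kR\le I(X,Z;B^k)-I(Z;S^k|X),\qquad D\ge\mathbb E\,d^k(S^k,\hat S^k). \tag{2}$$

A strategy of length one is a single state. Hence $\mathcal R^{(1)}(\mathcal N)$ is exactly the region $\mathcal R_{\text{s-c}}(\mathcal N)$ of [1]. The printed region $\frac1k\mathcal R_{\text{s-c}}(\mathcal N^{\otimes k})$ is the subset of $\mathcal R^{(k)}(\mathcal N)$ obtained from non-adaptive strategies.

Given $X$, the output is prepared from $S^k$. Data processing therefore gives $I(Z;B^k|X)\le I(Z;S^k|X)$, that is,
$$I(X,Z;B^k)-I(Z;S^k|X)\le I(X;B^k). \tag{3}$$

**Lemma 1.** The region $\mathcal R_{\text{s-c}}(\mathcal N)$ is closed.

**Theorem 2.**

1) For every random-parameter quantum channel,
$$\mathbb C_{\text{s-c}}(\mathcal N)=\operatorname{cl}\bigcup_{k\ge1}\mathcal R^{(k)}(\mathcal N)\ \supseteq\ \bigcup_{k\ge1}\tfrac1k\mathcal R_{\text{s-c}}(\mathcal N^{\otimes k}).$$

2) For every random-parameter measurement channel,
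$$\mathbb C^{\text{prod}}_{\text{s-c}}(\mathcal M)=\mathcal R_{\text{s-c}}(\mathcal M).$$

The lemma is proved in Appendix B, and the theorem in Appendix C.

### B. Necessity of the Two Conventions

**Example 1 (part 1 fails with non-adaptive strategies).** Take the depolarizing channel of [1, Example 3]. For $s=(a,b)\in\mathbb F_2^2$, the channel applies $\mathsf P_s=\mathsf X^a\mathsf Z^b$. Let $q(0)=1-\gamma$ and $q(s)=\gamma/3$ otherwise, where $0<\gamma<3/4$, and set $D=d_{\max}$.

A non-adaptive input sees the averaged channel $\Delta^{\otimes k}$. By (1) and (3), every rate in the printed regularized region is at most $1-h(2\gamma/3)$.

Now let $k=2$, let $Z$ be constant, and let $X$ be uniform on $\mathbb F_2^2$. Use the input
$$(\mathbb 1\otimes\mathsf P_x\mathsf P_{s_1})|\Phi\rangle .$$
This is a strategy, since the marginal on $A_1$ is always $\mathbb 1/2$ and the state does not depend on $s_2$. Alice sends half of a Bell pair, repairs the error on the half she kept, and uses that half for superdense coding [18].

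Since $(\mathsf P_s\otimes\mathsf P_s)|\Phi\rangle=|\Phi\rangle$, the output is the Bell state $(\mathbb 1\otimes\mathsf P_{x+s_2})|\Phi\rangle$, up to sign. Thus $I(X;B^2)=2-H(S)$. The two bits of $S$ are each Bernoulli$(2\gamma/3)$, and they are dependent because $\gamma/3\ne(2\gamma/3)^2$. So the capacity is at least
$$1-\tfrac12H(S)>1-h(2\gamma/3).$$
At $\gamma=3/8$, the two sides are about $0.226$ and $0.189$. In particular, strictly-causal CSI can increase the capacity of a quantum channel, contrary to [1, Corollary 8].

*Remark 1.* Restricting all codes to product strategies does not rescue the printed part 1 either. When $|\mathcal S|=1$, such codes achieve at most $\chi(\mathcal N)$, whereas some channels have $\chi(\mathcal N^{\otimes k})>k\chi(\mathcal N)$ for some $k$ [19], [20].

**Example 2 (part 2 fails with entangled encoders).** Let $S=(\Theta,V_0,V_1)$ be uniform, where $\Theta\in\{\pm\mathsf X,\pm\mathsf Z\}$ and each $V_j=(V_j',V_j'')$ is a pair of bits. The input is a two-bit register together with a qubit. The channel measures the register in the standard basis, with outcome $C$, and measures $\Theta$ on the qubit, with outcome $(-1)^J$. The output is
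$$Y=(C,J,V_J').$$
Bob has to name one of the two strings: an estimate $(j,v)$ has distortion $0$ if $v=V_j$, and $1$ otherwise.

*The pair $(1,0)$ belongs to $\mathbb C_{\text{s-c}}(\mathcal M)$.* At each use, Alice sends half of $|\Phi\rangle$. When she learns $S$, she measures $\Theta$ on the other half and obtains $J$. In the next use, the register carries $V_J''$ alongside a message bit. This code has rate 1, no decoding errors, and distortion at most $1/n$.

*The pair $(1,0)$ does not belong to $\mathcal R_{\text{s-c}}(\mathcal M)$.* Consider a single-letter ensemble with zero distortion. Since $Z-(X,S)-Y$ is a Markov chain, the rate bound in (2) equals $I(X;Y)-I(Z;S|X,Y)$. The random sign of $\Theta$ makes $(J,V'_J)$ independent of $(X,C)$, so $I(X;Y)\le2$. It remains to show that $I(Z;S|X,Y)>1$.

Put $G=(X,C,\Theta)$ and $V=(V_0,V_1)$. Given $G$, the string $V$ is uniform and $J$ is independent of $(V,Z)$. Hence
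$$I(Z;S|X,Y)\ge I(Z;V|G,J,V_J')=3-\sum_{g,j}p(g,j)\,H(V|Z,V_j',G=g).$$
Fix $(g,j)$ with $p(g,j)>0$. Zero distortion forces each value of $(Z,V'_j)$ to determine $V_0$ or $V_1$. The entropy in the sum is therefore at most 2. Equality requires that, for every such value, $V_j$ is determined and $V_{1-j}$ is uniform.

Equality for $j=0$ thus implies $H(V_1|Z,G=g)=2$, while equality for $j=1$ implies $H(V_1|Z,G=g)\le1$. These cannot both hold. No qubit state is an eigenstate of both $\mathsf X$ and $\mathsf Z$, so some $g$ has $p(g,0)>0$ and $p(g,1)>0$. The sum is then strictly less than 2, as required.

### C. Other Side-Information Scenarios

The same tools give the following forms of [1, Theorems 5–7]. With causal CSI, $s^{i-1}$ is replaced by $s^i$ in Definition 1. With non-causal CSI the input may depend on all parameters, and without CSI it is non-adaptive.

**Corollary 3.**

1) With causal CSI, Theorem 2 holds when causal strategies are used in both the codes and the ensembles.

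2) With non-causal CSI, the capacity-distortion region is the closed union of the regions (2) over all $k$, with constant $X$ and arbitrary inputs $\theta^{z,s^k}$.

3) Without CSI, it is the closed union of the regions (2) over all $k$, with constant $Z$ and non-adaptive strategies. If every $\mathcal N^{(s)}$ is entanglement-breaking, then $k=1$ suffices.

In part 2, the input depends on the parameters, as it does in [1, Corollary 10]. The proof is in Appendix D.

## V. Summary and Discussion

The rate $I(X,Z;B)-I(Z;S|X)$ counts the rows of a table, less the cost of naming a column. A single lemma about such tables yields achievability in all four CSI scenarios.

Both counterexamples rely on the encoder keeping a quantum system entangled with an earlier input, and acting on it after the parameter is revealed. Measurement channels with such encoders are covered by part 1 of Theorem 2. We leave open whether they admit a single-letter formula.

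## Appendix A: Information-Theoretic Tools

### A. Successive Projections

**Lemma 4** (Sen [12]). For projectors $P_1,\dots,P_t$ and any operator $\psi$,
$$\|\psi-P_t\cdots P_1\psi\|^2\le\sum_{j=1}^t\|P_j^\perp\psi\|^2.$$

*Proof.* With $\phi=P_{t-1}\cdots P_1\psi$, we have $\psi-P_t\phi=P_t^\perp\psi+P_t(\psi-\phi)$. The two terms are orthogonal, so $\|\psi-P_t\phi\|^2\le\|P_t^\perp\psi\|^2+\|\psi-\phi\|^2$. Induct on $t$. ∎

### B. Coding for One Block

**Lemma 5.** Let $(S,X,Z)\sim q(s)p(x)p(z|x,s)$ and $U=(X,Z)$. Let $B$ be in the state $\rho^{S,U}$, and suppose that the POVMs $\{\Gamma_u^{\hat s}\}$ give expected distortion at most $D$. Fix $\delta,\varepsilon>0$. For all large $n$ and all positive integers
$$W\le2^{n(I(U;B)-3\delta)},\qquad L\ge2^{n(I(Z;S|X)+\delta)},$$
there exist a table $\mathbf u(w,\ell)=(\mathbf x(w),\mathbf z(w,\ell))$ with $W$ rows and $L$ columns, and measurements $\Lambda_1,\dots,\Lambda_L$ on $B^n$, such that
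$$\mathbb E\max_\ell f(w,\ell,\mathbf S)\ge1-\varepsilon\qquad\text{for every }w. \tag{4}$$
Here $\mathbf S\sim q^n$, and $f(w,\ell,\mathbf s)$ is the probability that $\Lambda_\ell$, applied to $\rho^{\mathbf s,\mathbf u(w,\ell)}$, returns $w$ and an estimate $\hat{\mathbf s}$ with $d^n(\mathbf s,\hat{\mathbf s})\le D+\delta$. If $Z$ is constant, one may take $L=1$.

*Proof.*

**The table.** Draw $2W$ independent rows, independently of $\mathbf S$. In row $w$, draw $\mathbf X(w)\sim p_X^n$, and then draw the $L$ words $\mathbf Z(w,\ell)$ independently from $p^n_{Z|X}(\cdot|\mathbf X(w))$.

**The measurements.** Put $\sigma^u=\sum_sp(s|u)\rho^{s,u}$ and $\tau=(\mathbb E\,\sigma^U)^{\otimes n}$. Let $P$ project onto the eigenspaces of $\tau$ with eigenvalue at most $2^{-n(H(B)-\delta)}$. Let $Q_{\mathbf u}$ project onto the eigenspaces of $\sigma^{\mathbf u}$ with eigenvalue at least $2^{-n(H(B|U)+\delta)}$. Then $\operatorname{Tr}Q_{\mathbf u}\le2^{n(H(B|U)+\delta)}$, so for every $\mathbf u$,
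$$\operatorname{Tr}(Q_{\mathbf u}P\tau P)\le2^{-n(I(U;B)-2\delta)}. \tag{5}$$

The measurement $\Lambda_\ell$ first performs the projective test $P$. It then tests $Q_{\mathbf U(1,\ell)},Q_{\mathbf U(2,\ell)},\dots$ in order, and returns the first row $\hat w$ that passes. Finally, it measures $\Gamma_{\mathbf U(\hat w,\ell)}$ to obtain $\hat{\mathbf s}$. If $P$ fails or no row passes, it returns a fixed outcome. Note that $\Lambda_\ell$ depends only on column $\ell$.

**Choosing the column.** Fix $w$, and write
$$f_\ell=f(w,\ell,\mathbf S),\qquad r_\ell=\frac{p^n(\mathbf Z(w,\ell)\,|\,\mathbf X(w),\mathbf S)}{p^n(\mathbf Z(w,\ell)\,|\,\mathbf X(w))}.$$
Given $\mathbf S$ and column 1, the values $f_1$ and $r_1$ are fixed, and every other $r_\ell$ has mean 1. Averaging over $\mathbf S$ and the table, with $0/0=0$,
$$\mathbb E\max_\ell f_\ell\ \ge\ \mathbb E\,\frac{\sum_\ell r_\ell f_\ell}{\sum_\ell r_\ell}\ =\ \mathbb E\,\frac{L\,r_1f_1}{\sum_\ell r_\ell}\ \ge\ \mathbb E\,\frac{L\,r_1f_1}{L-1+r_1}\ =\ \widetilde{\mathbb E}\,\frac{L\,f_1}{L-1+r_1}. \tag{6}$$
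The second step uses the symmetry of the columns, and the third is Jensen's inequality. The last step defines $\widetilde{\mathbb E}[\,\cdot\,]=\mathbb E[\,r_1\cdot\,]$.

Under $\widetilde{\mathbb E}$, the pair $(\mathbf S,\mathbf U(w,1))$ consists of i.i.d. copies of $(S,U)$, and it is independent of the other rows. By the law of large numbers, $\frac1n\log r_1\to I(Z;S|X)$ in probability, so $r_1/L\to0$ in probability. The right side of (6) is therefore at least
$$\widetilde{\mathbb E}f_1-\widetilde{\mathbb E}\min\{1,r_1/L\}=\widetilde{\mathbb E}f_1-o(1).$$
If $Z$ is constant, then $r_1=1$, and the right side of (6) equals $\widetilde{\mathbb E}f_1$ for every $L$.

**Finding the row.** We show that $\widetilde{\mathbb E}f_1\to1$. Write
$$\psi=\sqrt{\rho^{\mathbf S,\mathbf U(w,1)}},\qquad Q_v=Q_{\mathbf U(v,1)},\qquad\Omega=Q_{w-1}^\perp\cdots Q_1^\perp .$$
Let $F\preceq\mathbb 1$ be the sum of $\Gamma^{\hat{\mathbf s}}_{\mathbf U(w,1)}$ over all $\hat{\mathbf s}$ with $d^n(\mathbf S,\hat{\mathbf s})\le D+\delta$. Then $f_1\ge\|\sqrt F\,Q_w\Omega P\psi\|^2$, and
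$$\psi-Q_w\Omega P\psi=Q_w^\perp\psi+Q_wP^\perp\psi+Q_w(P\psi-\Omega P\psi).$$
By the triangle inequality and Lemma 4, applied to $P\psi$,
$$\sqrt{f_1}\ \ge\ \|\sqrt F\psi\|-\|Q_w^\perp\psi\|-\|P^\perp\psi\|-\Big(\sum_{v<w}\|Q_vP\psi\|^2\Big)^{1/2}. \tag{7}$$
Consider the mean squares of these four terms under $\widetilde{\mathbb E}$.

- The first is the probability that an i.i.d. average of distortions, with mean at most $D$, is at most $D+\delta$. It tends to 1.
- The second and third are $\mathbb E\operatorname{Tr}(Q_{\mathbf U}^\perp\sigma^{\mathbf U})$, with $\mathbf U\sim p_U^n$, and $\operatorname{Tr}(P^\perp\tau)$. Measure $\sigma^{\mathbf U}$ or $\tau$ in its product eigenbasis, and let $\lambda$ be the eigenvalue of the outcome. Then $-\frac1n\log\lambda$ is an i.i.d. average with mean $H(B|U)$ or $H(B)$, respectively. So both tend to 0.
- For $v<w$, the projector $Q_v$ is independent of $\psi$, and $\widetilde{\mathbb E}\,\psi^2=\tau$. By (5), the fourth is at most $2W\cdot2^{-n(I(U;B)-2\delta)}\le2^{1-n\delta}$.

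Hence $\widetilde{\mathbb E}f_1\to1$, uniformly in $w$ and $W$.

**Expurgation.** For large $n$, the left side of (6) is at least $1-\varepsilon/2$ for every $w$. Some fixed table attains this value on average over its $2W$ rows. By Markov's inequality, at least $W$ of its rows satisfy (4). Keep those rows and the same measurements, and relabel outcomes that name a discarded row arbitrarily. ∎

## Appendix B: Proof of Lemma 1

For $k=1$, the rate bound in (2) equals $H(B)-H(S)+H(S|X,Z)-H(B|X,Z)$. We apply Carathéodory's theorem twice.

First, for each $x$, reweight the values of $z$ so that at most $|\mathcal S|+2$ remain, preserving the averages of $p_{S|x,z}$, of $H(S|x,z)-H(B|x,z)$, and of the conditional distortion. This keeps $S$ independent of $X$. Second, reweight the values of $x$ so that at most $(\dim B)^2+2$ remain, preserving the averages of the output state, of $H(S|x,Z)-H(B|x,Z)$, and of the conditional distortion.

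Both bounds in (2) are unchanged. The ensembles may thus be restricted to a compact set, on which both bounds are continuous. ∎

## Appendix C: Proof of Theorem 2

### Part 1

#### A. Achievability Proof

Fix an ensemble that satisfies (2) with $R>0$. Treat $k$ channel uses as one letter, and write $S,B,d$ for $S^k,B^k,d^k$. To *send* the letter $x$ means to run the strategy $\theta^{x,s}$. The output $\rho^{s,u}=\mathcal N^{(s)}(\theta^{x,s})$ does not depend on $z$.

*1) Code construction.* For $0<\delta<kR/5$, set
$$K=\lfloor2^{n(kR-5\delta)}\rfloor,\qquad L=\lceil2^{n(I(Z;S|X)+\delta)}\rceil .$$
By (2), $KL\le2^{n(I(U;B)-3\delta)}$ for large $n$. Take a table from Lemma 5 with $L$ columns and with rows indexed by $[1:K]\times[1:L]$.

We also need a terminal code. By (3), $I(X;B)-3\delta\ge2\delta$. Put $c=\lceil(I(Z;S|X)+\delta+1)/(2\delta)\rceil$. Lemma 5, with constant $Z$, a single column, and distortion level $d_{\max}$, gives a code of length $cn$ with $L$ messages and maximal error at most $\varepsilon$.

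*2) Encoding and decoding.* The message is $(m_1,\dots,m_T)\in[1:K]^T$, and $\ell_0=1$. In block $j\le T$, Alice sends $\mathbf x(w_j)$, where $w_j=(m_j,\ell_{j-1})$. Having observed the parameters $\mathbf s_j$ of that block, she chooses
$$\ell_j\in\arg\max_\ell f(w_j,\ell,\mathbf s_j).$$
After block $T$, she sends $\ell_T$ with the terminal code. Each letter is selected from the message and the parameters of earlier blocks, so the whole encoder is a strategy.

Bob decodes $\hat\ell_T$ from the terminal block. Then, for $j=T,\dots,1$, he applies $\Lambda_{\hat\ell_j}$ to block $j$ and obtains $(\hat m_j,\hat\ell_{j-1})$ and $\hat{\mathbf s}_j$. He estimates the terminal block arbitrarily.

*3) Analysis of error and distortion.* Fix the message. Given all parameters, the output blocks are in a product state. All $T+1$ measurements therefore succeed with probability $\mathbb E\prod_jg_j$, where $g_j=f(w_j,\ell_j,\mathbf S_j)$ for $j\le T$, and $g_{T+1}$ is the corresponding quantity for the terminal code.

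The row sent in a block is independent of that block's parameters, so (4) gives $\mathbb E g_j\ge1-\varepsilon$. Since $\prod_jg_j\ge1-\sum_j(1-g_j)$, the failure probability is at most $(T+1)\varepsilon$. The expected distortion is then at most
$$D+\delta+d_{\max}\Big(\frac c{T+c}+(T+1)\varepsilon\Big).$$
As $n\to\infty$, we may let $\varepsilon\to0$, and the rate per channel use tends to $\frac T{T+c}(R-5\delta/k)$. Any other blocklength is reached by adding fewer than $k(T+c)$ idle uses, which does not affect these limits. Letting $T\to\infty$ and then $\delta\to0$ shows that $(R,D)\in\mathbb C_{\text{s-c}}(\mathcal N)$.

#### B. Converse Proof

For a $(2^{nR},n,\varepsilon,D)$ code, Fano's inequality and data processing give
$$I(M;B^n)\ge(1-\varepsilon)nR-1. \tag{8}$$
The code is itself an $n$-letter ensemble, with $X=M$, constant $Z$, and $\Gamma^{\hat s^n}=\sum_{\hat m}\Lambda^{\hat m,\hat s^n}$. Hence $\big((1-\varepsilon)R-\frac1n,\,D\big)\in\mathcal R^{(n)}(\mathcal N)$. Let $n\to\infty$ and $\varepsilon\to0$.

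### Part 2

For $k=1$, the encoder constructed above uses product strategies. This proves the direct part.

For the converse, consider a code with product strategies. Given $(M,S^n)$, the outputs $Y_i$ are independent, and the law of $Y_i$ depends only on $(M,S^i)$. Set
$$X_i=(M,S^{i-1},Y^{i-1}),\qquad Z_i=Y_{i+1}^n,\qquad U_i=(X_i,Z_i).$$
Then $X_i$ is independent of $S_i$ and determines the $i$th input, and $Z_i-(X_i,S_i)-Y_i$ is a Markov chain. Moreover, $(U_i,Y_i)$ contains $Y^n$, from which Bob generates $\hat S_i$. Each $i$ thus defines a single-letter ensemble, with rate bound
$$a_i=I(U_i;Y_i)-I(U_i;S_i)=H(Y_i)-H(S_i)+H(S_i|U_i,Y_i)-H(Y_i|U_i,S_i).$$
The last two entropies equal $H(S_i|M,S^{i-1},Y^n)$ and $H(Y_i|M,S^i)$. Summing over $i$,
$$\sum_ia_i\ \ge\ H(Y^n)-H(S^n|M)+H(S^n|M,Y^n)-H(Y^n|M,S^n)=I(M;Y^n).$$

Mix the $n$ ensembles uniformly, and include the index $i$ in $X$. The mixture has the distortion of the code, and by concavity of $H(Y)$, its rate bound is at least $\frac1n\sum_ia_i$. By (8), $\big((1-\varepsilon)R-\frac1n,\,D\big)\in\mathcal R_{\text{s-c}}(\mathcal M)$. Lemma 1 completes the proof. ∎

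## Appendix D: Proof of Corollary 3

*Part 1.* Appendices B and C apply with causal strategies. In the single-letter converse, $X_i$ now determines the $i$th input as a function of $S_i$, which is a causal strategy of length one.

*Part 2.* Lemma 5 allows $\rho^{s,u}$ to depend on $z$. Use the scheme of Appendix C, with Alice choosing $\ell_j$ before she transmits block $j$. Only the terminal code needs a new justification.

Since $I(Z;B|S)\ge I(Z;B)-I(Z;S)>0$, there are $s_0,z_0,z_1$ with $q(s_0)>0$ and $\rho^{s_0,z_0}\ne\rho^{s_0,z_1}$. For a fair bit $X'$, send $\theta^{z_{X'},s_0}$ when $S=s_0$, and a fixed state otherwise. The two average outputs differ, so $I(X';B)>0$. For small $\delta$ and a large enough constant $c$, Lemma 5 provides the terminal code. The converse is (8) with $Z=M$.

*Part 3.* The direct part is Lemma 5 with constant $Z$ and $L=1$, and the regularized converse is (8).

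In the entanglement-breaking case, each $\mathcal N^{(s)}$ is a measurement followed by a state preparation [21]. Let $Y_j$ be the measurement outcome at time $j$, and set $X_i=(M,(S_j,Y_j)_{j\ne i})$. This variable is independent of $S_i$, and it determines the conditional state of $A_i$. All outputs other than $B_i$ can be prepared from $X_i$. Hence $\hat S_i$ can be generated by a POVM on $B_i$ that depends on $X_i$, and
$$I(M;B^n)\le\sum_iI(M,B^{i-1};B_i)\le\sum_iI(X_i;B_i).$$
Mix over $i$ as in Appendix C. The single-letter region is closed by the second reduction in Appendix B. ∎
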